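\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S^2}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{{\rm loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{An elementary proof of the Coulomb law\\ for nematic suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bronsard, Lamy, Stantejsky and Venkatraman proved that the least energy of an
$\Sp$-valued map outside $N$ particles of size $\rho$, with general anchoring,
equals
\begin{align*}
\sum_j\mu_j-4\pi\rho\sum_{i\neq j}\frac{\langle v_i,v_j\rangle}{|x_i-x_j|}+o(\rho)\,,
\end{align*}
where $x_j$ is the center of the $j$-th particle and $\mu_j$, $v_j$ are its
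energy and torque in isolation. We give a short, self-contained proof of this
theorem. It uses no regularity theory for harmonic maps, no decay estimates
and no spherical harmonics. The nonlinear term of the harmonic map equation is
treated as an integrable charge density, which concentrates at the centers
because the energy does. One comparison argument then gives both the upper
and the lower bound.
\end{abstract}

\section{Introduction}

Small particles placed in a nematic liquid crystal disturb its alignment, and
so exert forces on one another. Following Brochard and de Gennes \cite{BdG},
physicists compute these forces by treating the particles as point sources in
a linear theory. Bronsard, Lamy, Stantejsky and Venkatraman \cite{BLSV}
justified the resulting Coulomb law. The purpose of this note is to give a
simpler proof of their theorem, under the same assumptions, which we now recall.

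Fix a direction $n_\infty\in\Sp$, smooth open sets
$\hat\omega_1,\ldots,\hat\omega_N\subset B_1\subset\R^3$, and distinct centers
$x_1,\ldots,x_N$, with lengths normalized so that $|x_i-x_j|\geq2$ for
$i\neq j$. The anchoring on the $j$-th particle is an arbitrary weakly lower
semicontinuous functional
$\widehat F_j\colon H^{1/2}(\partial\hat\omega_j;\Sp)\to[0,\infty]$, not
identically infinite. Let $\Omega_\rho$ be the exterior of the particles
$x_j+\rho\,\hat\omega_j$. We minimize
\begin{align*}
E_\rho(n)=\frac1\rho\int_{\Omega_\rho}|\nabla n|^2\,dx
+\sum_{j=1}^N\widehat F_j\big(n(x_j+\rho\,\cdot)\big)
\end{align*}
among maps $n\colon\Omega_\rho\to\Sp$ subject to
\begin{align}\label{eq:align}
\int\frac{|n-n_\infty|^2}{1+|x|^2}\,dx<\infty\,,
\end{align}
the integral being taken over the domain of $n$. Likewise, with
$\widehat\Omega_j$ the exterior of $\hat\omega_j$, let $\mu_j$ be the minimum of
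\begin{align*}
\widehat E_j(m)=\int_{\widehat\Omega_j}|\nabla m|^2\,dx+\widehat F_j(m)
\end{align*}
among maps $m\colon\widehat\Omega_j\to\Sp$ subject to \eqref{eq:align}.
Both minima are attained, by the direct method \cite[\S~1.2]{ABLV}.
The \emph{torque} of a minimizer $\hat m_j$ of $\widehat E_j$ is the vector
$v_j\in n_\infty^\perp$ in the expansion
\begin{align}\label{eq:vj}
\hat m_j(x)=n_\infty+\frac{v_j}{|x|}+\mathcal O\Big(\frac1{|x|^2}\Big)
\qquad\text{as }|x|\to\infty\,,
\end{align}
established in \cite[Theorem~1.1]{ABLV}. We need \eqref{eq:vj} only as a
definition of $v_j$, see Remark~\ref{r:vj}.

\begin{thm}[{\cite[Theorem~1.1]{BLSV}}]\label{t:main}
One can choose minimizers $\hat m_j$ of $\widehat E_j$ whose torques
$v=(v_1,\ldots,v_N)$ satisfy, as $\rho\to0$,
\begin{align*}
\min E_\rho=\sum_{j=1}^N\mu_j-\rho\,W(v)+o(\rho)\,,
\qquad
W(v)=4\pi\sum_{i\neq j}\frac{\langle v_i,v_j\rangle}{|x_i-x_j|}\,.
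\end{align*}
\end{thm}

The last sum runs over ordered pairs. In terms of the Coulomb potentials
\begin{align}\label{eq:u}
u(x)=\sum_{i=1}^N\frac{v_i}{|x-x_i|}\,,\qquad
h_j(x)=u(x)-\frac{v_j}{|x-x_j|}\,,
\end{align}
we have $W(v)=4\pi\sum_j\langle v_j,h_j(x_j)\rangle$: each charge is paired
with the potential created by the others.

\subsubsection*{Ideas of proof}

For the upper bound we assemble $N$ single-particle minimizers into one
competitor for $E_\rho$. For the lower bound we cut a minimizer $n_\rho$ of
$E_\rho$ into $N$ single-particle competitors. Both operations are performed
on the spheres $\partial B_\sigma(x_j)$, with $\sigma$ \emph{independent of
$\rho$}, and their cost is given by the same proposition. We send $\sigma$ to
zero last. Two observations make this work.

\begin{itemize}
\item
The right-hand side of the equation $-\Delta n=|\nabla n|^2n$ has modulus
equal to the energy density. Convergence of the energy at \emph{leading} order
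therefore makes it converge in $L^1$ after blow-up at each particle. Convolving
with the Newton kernel gives $(n_\rho-n_\infty)/\rho\to u$ in $L^2_\loc$ away
from the centers.
\item
This $L^2$ information is enough. One can pass from an $\Sp$-valued map $p$ to
another one $q$ across an annulus, at an extra cost which involves only
$\nabla q$ and $p-q$ in $L^2$. No smallness or regularity of $p$ is required.
\end{itemize}

\subsubsection*{Related works}

The closest work is \cite{BLSV}. From it we keep the division into two bounds,
the blow-up at each particle, and the idea of bounding $\mu_j$ by a competitor
equal to $n_\rho$ near the $j$-th particle \cite[\S~4.3]{BLSV}. There the
cutting radius shrinks with $\rho$, and the errors are controlled by small
energy regularity \cite{SU}, by expansions in spherical harmonics, and by a
far-field expansion of $n_\rho$ in large annuli which rests on decay estimates
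for Poisson's equation. None of these is needed here, and neither is the
compactness theorem for minimizing harmonic maps.

Our tools are classical. Lemma~\ref{l:green} is a renormalized energy
computation in the manner of Bethuel, Brezis and H\'elein \cite[Chapter~I]{BBH}.
Lemma~\ref{l:glue} combines the averaged projection of Hardt, Kinderlehrer and
Lin \cite{HKL} with De Giorgi's slicing \cite{DG}, the slices being weighted
geometrically as in the hole-filling iteration that goes back to Widman
\cite{Wi}. Reading off a Green's function limit from a source that concentrates
in $L^1$ is common practice in blow-up analysis, see for instance \cite{BM}.

\subsubsection*{Further directions}

Like Theorem~\ref{t:main} itself, our argument provides no rate for the
remainder. For the upper bound alone, the rate $\mathcal O(\rho^{4/3})$ is
obtained in \cite[Proposition~3.1]{BLSV}. A rate in the lower bound would
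presumably require some quantitative stability of the single-particle problem.

\subsubsection*{Plan of the article}

The comparison estimates are proved in \S~\ref{s:prelude}. They give the upper
bound in \S~\ref{s:up} and, once the far field of minimizers is identified, the
lower bound in \S~\ref{s:low}. Appendix~\ref{a:proj} recalls the proof of the
projection lemma of \cite{HKL}.

\subsubsection*{Notations}

We set $X=\{x_1,\ldots,x_N\}$, $D_t=\bigcup_jB_t(x_j)$ and
$U_t=\R^3\setminus\overline{D_t}$. For $\rho<\sigma\leq1$, the energy near the
$j$-th particle is
\begin{align*}
E^j_\rho(n;\sigma)=\frac1\rho\int_{B_\sigma(x_j)\cap\Omega_\rho}|\nabla n|^2\,dx
+\widehat F_j\big(n(x_j+\rho\,\cdot)\big)\,.
\end{align*}
We fix $\chi\in C^\infty(\R^3;[0,1])$, equal to $0$ near $\overline{B_1}$ and to
$1$ outside $B_2$, and put $\chi_t(x)=\prod_j\chi((x-x_j)/t)$. Constants $C$,
and those implicit in $\mathcal O(\cdot)$, depend neither on $\rho$ nor on
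$\sigma$. Terms $o(\rho)$ refer to the limit $\rho\to0$ with $\sigma$ fixed.

Applying a statement to \emph{particle $j$ alone} means applying it with $N=1$,
the other particles being removed. For that system $W=0$ and, by scaling,
$\min E_\rho=\mu_j$ is attained by
\begin{align*}
m_j^\rho(x)=\hat m_j\big((x-x_j)/\rho\big)\,,
\end{align*}
for any minimizer $\hat m_j$ of $\widehat E_j$.

\section{Prelude: cutting and gluing at a fixed radius}\label{s:prelude}

In this section the vectors $v_1,\ldots,v_N\in\R^3$ are arbitrary, $u$ and $h_j$
are given by \eqref{eq:u}, and we abbreviate
\begin{align*}
I_\sigma=\frac{4\pi}\sigma\sum_j|v_j|^2+W(v)\,.
\end{align*}

\begin{prop}\label{p:compare}
Let $0<\sigma<1/4$, and let $\rho\to0$ along a sequence.
\begin{itemize}
\item[(i)] If $n_\rho\colon\Omega_\rho\to\Sp$ has finite energy and
$(n_\rho-n_\infty)/\rho\to u$ in $L^2_\loc(\R^3\setminus X)$, then
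\begin{align*}
\sum_jE^j_\rho(n_\rho;\sigma)\leq E_\rho(n_\rho)-\rho I_\sigma+C\sigma\rho+o(\rho)\,.
\end{align*}
\item[(ii)] If $p_\rho\in H^1(D_1\cap\Omega_\rho;\Sp)$ and
$(p_\rho-n_\infty)/\rho\to u+g$ in $L^2_\loc(D_1\setminus X)$ for some
$g\in C^\infty(D_1;\R^3)$, then
\begin{align*}
\min E_\rho&\leq\sum_jE^j_\rho(p_\rho;\sigma)+\rho I_\sigma
+8\pi\rho\sum_j\langle v_j,g(x_j)\rangle\\
&\quad+C\sigma\rho+o(\rho)\,.
\end{align*}
\end{itemize}
\end{prop}

The proof rests on two lemmas. The first computes the energy of the linear field.

\begin{lem}\label{l:green}
For $g\in C^\infty(D_1;\R^3)$ and $0<\sigma<1/4$, the map $w=u+(1-\chi_\sigma)g$
satisfies
\begin{align*}
\int_{U_\sigma}|\nabla w|^2\,dx
=I_\sigma+8\pi\sum_j\langle v_j,g(x_j)\rangle+\mathcal O(\sigma)\,.
\end{align*}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:green}]
The map $\varphi=(1-\chi_\sigma)g$ vanishes outside $D_{2\sigma}$ and has
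$|\nabla\varphi|\leq C/\sigma$, so $\int|\nabla\varphi|^2\,dx\leq C\sigma$.
Write $|\nabla w|^2=\langle\nabla u,\nabla(u+2\varphi)\rangle+|\nabla\varphi|^2$.
Since $u$ is harmonic in $U_\sigma$ and $|u||\nabla u|=\mathcal O(|x|^{-3})$ at
infinity, Green's formula gives
\begin{align*}
\int_{U_\sigma}|\nabla w|^2\,dx
=\sum_j\int_{\partial B_\sigma(x_j)}\langle-\partial_ru,u+2g\rangle\,d\mathcal H^2
+\mathcal O(\sigma)\,,
\end{align*}
where $r=|x-x_j|$. The sphere $\partial B_\sigma(x_j)$ has area $4\pi\sigma^2$,
and on it
\begin{align*}
-\partial_ru=\frac{v_j}{\sigma^2}+\mathcal O(1)\,,\qquad
u+2g=\frac{v_j}\sigma+h_j(x_j)+2g(x_j)+\mathcal O(\sigma)\,.
\end{align*}
It remains to multiply out and use $W(v)=4\pi\sum_j\langle v_j,h_j(x_j)\rangle$.
\end{proof}

The second lemma joins two $\Sp$-valued maps. What matters is that the energy of
$p$ appears with coefficient exactly one.

\begin{lem}\label{l:glue}
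Let $A=\{s<|x|<s+\delta\}$ with $s,\delta>0$, and let $p,q\in H^1(A;\Sp)$. There
is a map $n\in H^1(A;\Sp)$, equal to $p$ on the inner sphere and to $q$ on the
outer sphere, such that
\begin{align*}
\int_A|\nabla n|^2\,dx\leq\int_A|\nabla p|^2\,dx+CM\,,\qquad
M=\int_A\Big(|\nabla q|^2+\frac{|p-q|^2}{\delta^2}\Big)dx\,,
\end{align*}
where $C$ is an absolute constant.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:glue}]
For $k\geq1$ set
\begin{align*}
A_k=\Big\{s+\frac\delta{k+1}<|x|<s+\frac\delta k\Big\}\,,\qquad
d_k=\int_{A_k}|\nabla p|^2\,dx\,.
\end{align*}
On $A_k$ consider $z=(1-t)p+tq$, where $t$ is affine in $|x|$ and increases from
$0$ to $1$. The width of $A_k$ is at least $\delta/(2k^2)$, so
$|\nabla z|\leq|\nabla p|+|\nabla q|+2k^2|p-q|/\delta$.
Lemma~\ref{l:proj} replaces $z$ by an $\Sp$-valued map with the same trace,
multiplying its energy by at most an absolute constant. Extend this map by $p$
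inwards and by $q$ outwards. The result $n_k\in H^1(A;\Sp)$ has the required
traces, and
\begin{align*}
\int_A|\nabla n_k|^2\,dx\leq\sum_{\ell>k}d_\ell+Kd_k+Kk^4M\,,
\end{align*}
with an absolute constant $K>1$. Average these inequalities with the weights
$\alpha_k=K^{-1}(1-K^{-1})^{k-1}$, whose sum is $1$. The coefficient of $d_\ell$
becomes $\sum_{k<\ell}\alpha_k+K\alpha_\ell=1$, and that of $M$ is
$C=K\sum_k\alpha_kk^4<\infty$. At least one $n_k$ has energy no larger than the
average.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:compare}]
(i) The Dirichlet integral is lower semicontinuous under $L^2_\loc$ convergence.
Together with Lemma~\ref{l:green} for $g=0$, this gives
\begin{align*}
\liminf_{\rho\to0}\frac1{\rho^2}\int_{U_\sigma}|\nabla n_\rho|^2\,dx
\geq\int_{U_\sigma}|\nabla u|^2\,dx\geq I_\sigma-C\sigma\,,
\end{align*}
which is the claim.

(ii) Let $w$ be as in Lemma~\ref{l:green}. It is bounded on $U_{\sigma/2}$, so
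for small $\rho$ we may define there
\begin{align*}
q_\rho=\frac{n_\infty+\rho w}{|n_\infty+\rho w|}\,,
\qquad\text{and then}\quad
|\nabla q_\rho|\leq(1+o(1))\,\rho\,|\nabla w|
\end{align*}
uniformly. As $q_\rho$ is the point of $\Sp$ nearest to $n_\infty+\rho w$, we have
\begin{align}\label{eq:nearest}
|q_\rho-\xi|\leq2\,|n_\infty+\rho w-\xi|\qquad\text{for all }\xi\in\Sp\,.
\end{align}
Taking $\xi=n_\infty$ shows that $q_\rho$ satisfies \eqref{eq:align}.

Consider the thin annuli $T_j=\{\sigma-\sigma^3<|x-x_j|<\sigma\}$, on which
$w=u+g$. Taking $\xi=p_\rho$ in \eqref{eq:nearest} gives
$\|p_\rho-q_\rho\|_{L^2(T_j)}=o(\rho)$. Moreover $|T_j|\leq C\sigma^5$ and
$|\nabla w|^2\leq C\sigma^{-4}$ on $T_j$. Hence Lemma~\ref{l:glue} joins $p_\rho$
to $q_\rho$ across $T_j$ with $M\leq C\sigma\rho^2+o(\rho^2)$.
Use these junctions on the $T_j$, the map $p_\rho$ in
$D_{\sigma-\sigma^3}\cap\Omega_\rho$, and $q_\rho$ in $U_\sigma$. This defines an
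admissible map, so
\begin{align*}
\min E_\rho\leq\sum_jE^j_\rho(p_\rho;\sigma)
+\rho\int_{U_\sigma}|\nabla w|^2\,dx+C\sigma\rho+o(\rho)\,,
\end{align*}
and Lemma~\ref{l:green} concludes the proof.
\end{proof}

\section{Upper bound}\label{s:up}

\begin{prop}\label{p:up}
For every choice of minimizers $\hat m_j$ of $\widehat E_j$, with torques $v_j$,
\begin{align*}
\min E_\rho\leq\sum_j\mu_j-\rho\,W(v)+o(\rho)\,.
\end{align*}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:up}]
By \eqref{eq:vj},
\begin{align}\label{eq:blowdown}
\frac{m_j^\rho-n_\infty}\rho\to\frac{v_j}{|x-x_j|}
\qquad\text{in }L^2_\loc(\R^3\setminus\{x_j\})\,.
\end{align}
So Proposition~\ref{p:compare}(i), applied to particle $j$ alone, gives
\begin{align*}
E^j_\rho(m_j^\rho;\sigma)\leq\mu_j-\frac{4\pi\rho}\sigma|v_j|^2+C\sigma\rho+o(\rho)\,.
\end{align*}
Next apply Proposition~\ref{p:compare}(ii) to the whole system, with
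$p_\rho=m_j^\rho$ and $g=-h_j$ in $B_1(x_j)$. Here
$8\pi\sum_j\langle v_j,g(x_j)\rangle=-2W(v)$, so
\begin{align*}
\min E_\rho
&\leq\sum_jE^j_\rho(m_j^\rho;\sigma)+\rho I_\sigma-2\rho\,W(v)+C\sigma\rho+o(\rho)\\
&\leq\sum_j\mu_j-\rho\,W(v)+C\sigma\rho+o(\rho)\,.
\end{align*}
Since $\sigma$ is arbitrarily small, the proposition follows.
\end{proof}

\section{Lower bound}\label{s:low}

\begin{prop}\label{p:low}
Every sequence $\rho\to0$ has a subsequence along which
\begin{align*}
\min E_\rho\geq\sum_j\mu_j-\rho\,W(v)+o(\rho)\,,
\end{align*}
where the $v_j$ are the torques of some minimizers $\hat m_j$ of $\widehat E_j$.
\end{prop}

The theorem is an immediate consequence of the two bounds.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $e_\rho=(\min E_\rho-\sum_j\mu_j)/\rho$. Apply Proposition~\ref{p:low} to a
sequence realizing $\liminf_{\rho\to0}e_\rho$. It yields minimizers $\hat m_j$
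with $\liminf e_\rho\geq-W(v)$. Proposition~\ref{p:up}, for these same
minimizers, gives $\limsup e_\rho\leq-W(v)$.
\end{proof}

From now on $\rho<1/2$ and $n_\rho$ is a minimizer of $E_\rho$. We look at it on
two scales, setting
\begin{align*}
\hat n_j^\rho(y)=n_\rho(x_j+\rho y)\quad\text{for }y\in B_{1/\rho}\cap\widehat\Omega_j\,,
\qquad
u_\rho=\chi_\rho\,\frac{n_\rho-n_\infty}\rho\,.
\end{align*}
The map $u_\rho$ vanishes near the particles, and we extend it by zero to $\R^3$.

\subsection{Compactness at the scale of the particles}

The next lemma is essentially \cite[Lemma~4.3]{BLSV}. We prove it by lower
semicontinuity alone.

\begin{lem}\label{l:comp}
Every sequence $\rho\to0$ has a subsequence along which, for some minimizers
$\hat m_j$ of $\widehat E_j$,
\begin{align}\label{eq:comp}
\begin{aligned}
&\hat n_j^\rho\to\hat m_j\ \text{ a.e.},\qquad
\mathbf 1_{B_{1/\rho}}\nabla\hat n_j^\rho\to\nabla\hat m_j
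\ \text{ in }L^2(\widehat\Omega_j)\,,\\
&\frac1\rho\int_{U_1}|\nabla n_\rho|^2\,dx\to0\,.
\end{aligned}
\end{align}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:comp}]
Splitting $E_\rho(n_\rho)$ and using Proposition~\ref{p:up}, we have
\begin{align}\label{eq:split}
&\sum_j\int_{B_{1/\rho}\cap\widehat\Omega_j}|\nabla\hat n_j^\rho|^2\,dy
+\sum_j\widehat F_j(\hat n_j^\rho)
+\frac1\rho\int_{U_1}|\nabla n_\rho|^2\,dx\nonumber\\
&\qquad\leq\sum_j\mu_j+o(1)\,.
\end{align}
Along a subsequence, $\hat n_j^\rho$ therefore converges to an $\Sp$-valued map
$\hat m_j$, a.e.\ and weakly in $H^1(B_R\cap\widehat\Omega_j)$ for every $R$.
The traces converge weakly in $H^{1/2}(\partial\hat\omega_j)$, and
$\mathbf 1_{B_{1/\rho}}\nabla\hat n_j^\rho\rightharpoonup\nabla\hat m_j$ in
$L^2(\widehat\Omega_j)$.

Thanks to \eqref{eq:align}, Hardy's inequality applies to $u_\rho$ and gives
\begin{align*}
\int_{B_{1/\rho}\setminus B_2}\frac{|\hat n_j^\rho-n_\infty|^2}{|y|^2}\,dy
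&\leq\rho\int_{\R^3}\frac{|u_\rho|^2}{|x-x_j|^2}\,dx
\leq4\rho\int_{\R^3}|\nabla u_\rho|^2\,dx\\
&\leq8E_\rho(n_\rho)+32N\int_{\R^3}|\nabla\chi|^2\,dx\leq C\,.
\end{align*}
By Fatou's lemma $\hat m_j$ satisfies \eqref{eq:align}, so
$\widehat E_j(\hat m_j)\geq\mu_j$.

The $2N+1$ terms on the left of \eqref{eq:split} have lower limits at least
$\int|\nabla\hat m_j|^2\,dy$, $\widehat F_j(\hat m_j)$ and $0$ respectively. These
values already add up to $\sum_j\widehat E_j(\hat m_j)\geq\sum_j\mu_j$. Hence
$\widehat E_j(\hat m_j)=\mu_j$ for every $j$, and each term converges to the
corresponding value. Convergence of the norms turns the weak convergence of the
gradients into strong convergence.
\end{proof}

\subsection{The far field as a Newtonian potential}

\begin{prop}\label{p:far}
Assume \eqref{eq:comp}, and define $u$ by \eqref{eq:u} with $v_j$ the torque of
$\hat m_j$. Then $u_\rho\to u$ in $L^2_\loc(\R^3)$. In particular
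$(n_\rho-n_\infty)/\rho\to u$ in $L^2_\loc(\R^3\setminus X)$.
\end{prop}

Granting this, the lower bound is proved like the upper bound, with the roles of
the two systems exchanged.

\begin{proof}[Proof of Proposition~\ref{p:low}]
Take the subsequence and the minimizers of Lemma~\ref{l:comp}. In $B_1(x_j)$ we
have $u=v_j/|x-x_j|+h_j$. Thus Proposition~\ref{p:compare}(ii) applies to
particle $j$ alone, with $p_\rho=n_\rho$ and $g=h_j$:
\begin{align*}
\mu_j\leq E^j_\rho(n_\rho;\sigma)+\frac{4\pi\rho}\sigma|v_j|^2
+8\pi\rho\,\langle v_j,h_j(x_j)\rangle+C\sigma\rho+o(\rho)\,.
\end{align*}
Sum over $j$ and apply Proposition~\ref{p:compare}(i) to the whole system:
\begin{align*}
\sum_j\mu_j
&\leq\sum_jE^j_\rho(n_\rho;\sigma)+\rho I_\sigma+\rho\,W(v)+C\sigma\rho+o(\rho)\\
&\leq E_\rho(n_\rho)+\rho\,W(v)+C\sigma\rho+o(\rho)\,.
\end{align*}
The subsequence does not depend on $\sigma$, which is arbitrarily small.
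\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:far}]
We identify the limit of the charge density $f_\rho=-\Delta u_\rho$, and then
that of its potential.

\medskip
\noindent\textit{Step 1. The charge concentrates at the centers.}
\medskip

Comparing $n_\rho$ with $(n_\rho+t\psi)/|n_\rho+t\psi|$ for
$\psi\in C_c^\infty(\Omega_\rho;\R^3)$ gives the usual equation
$-\Delta n_\rho=|\nabla n_\rho|^2n_\rho$ in $\mathcal D'(\Omega_\rho)$. By the
product rule, $f_\rho\in L^1(\R^3)$. In $U_1$ we have
$|f_\rho|=|\nabla n_\rho|^2/\rho$, while for $|y|<1/\rho$,
\begin{align*}
&\rho^3f_\rho(x_j+\rho y)=f[\hat n_j^\rho](y)\,,\\
&\text{where }
f[n]=\chi|\nabla n|^2n-2(\nabla\chi\cdot\nabla)n-(\Delta\chi)(n-n_\infty)\,,
\end{align*}
understood as zero in $B_1$. Therefore \eqref{eq:comp} implies
\begin{align}\label{eq:L1}
\int_{U_1}|f_\rho|\,dx\to0\,,\qquad
\mathbf 1_{B_{1/\rho}}f[\hat n_j^\rho]\to f[\hat m_j]\quad\text{in }L^1(\R^3)\,.
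\end{align}
Indeed, $\mathbf 1_{B_{1/\rho}}|\nabla\hat n_j^\rho|^2$ converges in $L^1$, the
factor $\hat n_j^\rho$ is bounded and converges a.e., and the other two terms are
supported in $\overline{B_2}$ and converge in $L^2$.

\medskip
\noindent\textit{Step 2. The potentials converge.}
\medskip

Let $\Gamma_z(x)=1/(4\pi|x-z|)$. For every $R>0$, the map $z\mapsto\Gamma_z$ is
continuous from $\R^3$ to $L^2(B_R)$, by continuity of translations, and
\begin{align}\label{eq:kernel}
\|\Gamma_z\|_{L^2(B_R)}\leq\|\Gamma_0\|_{L^2(B_R)}\leq\sqrt R\,.
\end{align}
For fixed $\rho$, the difference $u_\rho-\int\Gamma_zf_\rho(z)\,dz$ is harmonic in
$\R^3$. By \eqref{eq:align} and \eqref{eq:kernel} its norm in $L^2(B_R)$ grows at
most linearly in $R$, so it vanishes by the mean value property. Thus
\begin{align*}
u_\rho=\sum_j\int_{B_{1/\rho}}\Gamma_{x_j+\rho y}\,f[\hat n_j^\rho](y)\,dy
+\int_{U_1}\Gamma_z\,f_\rho(z)\,dz\,.
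\end{align*}
Set $Q_j=\int_{\R^3}f[\hat m_j]\,dy$. Minkowski's inequality, \eqref{eq:L1} and
\eqref{eq:kernel} give, with norms in $L^2(B_R)$,
\begin{align*}
\Big\|u_\rho-\sum_jQ_j\Gamma_{x_j}\Big\|
\leq\sum_j\int_{\R^3}\|\Gamma_{x_j+\rho y}-\Gamma_{x_j}\|\,
\big|f[\hat m_j](y)\big|\,dy+o(1)\,.
\end{align*}
By dominated convergence, $u_\rho\to\sum_jQ_j\Gamma_{x_j}$ in $L^2_\loc(\R^3)$.

\medskip
\noindent\textit{Step 3. The charge is the torque.}
\medskip

For particle $j$ alone, the minimizers $m_j^\rho$ trivially satisfy
\eqref{eq:comp}, with limit $\hat m_j$. Steps 1 and 2 apply to them and give, with
the same vector $Q_j$,
\begin{align}\label{eq:Q}
\frac{m_j^\rho-n_\infty}\rho\to\frac{Q_j}{4\pi|x-x_j|}
\qquad\text{in }L^2_\loc(\R^3\setminus\{x_j\})\,.
\end{align}
Comparing with \eqref{eq:blowdown} we find $Q_j=4\pi v_j$, so
$\sum_jQ_j\Gamma_{x_j}=u$.
\end{proof}

\begin{rem}\label{r:vj}
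The expansion \eqref{eq:vj} entered the proof only through \eqref{eq:blowdown}.
The derivation of \eqref{eq:Q} is valid for any minimizer $\hat m_j$, and uses
neither \eqref{eq:vj} nor Proposition~\ref{p:up}. One may therefore define the
torque by $v_j=Q_j/(4\pi)$, and the whole argument is then independent of the
far-field analysis of \cite{ABLV}.
\end{rem}

\begin{appendices}

\section{Projection onto the sphere}\label{a:proj}

The following lemma and its averaging proof are due to Hardt, Kinderlehrer and Lin
\cite[Lemma~A.1]{HKL}.

\begin{lem}\label{l:proj}
Let $A\subset\R^3$ be an annulus, and let $z\in H^1(A;\R^3)$ have $\Sp$-valued
trace. There is $n\in H^1(A;\Sp)$ with the same trace such that
$\int_A|\nabla n|^2\,dx\leq C\int_A|\nabla z|^2\,dx$, where $C$ is an absolute
constant.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:proj}]
For $|a|\leq1/2$ and $\xi\neq a$, let $P_a(\xi)$ be the point where the half-line
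from $a$ through $\xi$ meets $\Sp$. It is a smooth function of $a$ and
$(\xi-a)/|\xi-a|$. Hence, for $0<\e<1/4$, the maps
$P_a^\e(\xi)=\chi((\xi-a)/\e)P_a(\xi)$ are smooth and Lipschitz on $\R^3$, fix
every point of $\Sp$, and satisfy $|DP_a^\e(\xi)|\leq C/|\xi-a|$ uniformly in $a$
and $\e$.

Since $\int_{B_{1/2}}|\xi-a|^{-2}\,da\leq2\pi=12\,|B_{1/2}|$ for all $\xi$,
Fubini's theorem shows that
\begin{align*}
\int_A\frac{|\nabla z|^2}{|z-a|^2}\,dx\leq12\int_A|\nabla z|^2\,dx
\end{align*}
for all $a$ in a subset of $B_{1/2}$ of positive measure. Choose such an $a$ for
which $\{z=a\}$ is a null set; this excludes only countably many values. The maps
$P_a^\e\circ z$ take values in $\overline{B_1}$, have the same trace as $z$, and
have energy at most $C\int_A|\nabla z|^2\,dx$. As $\e\to0$ they converge a.e.,
hence weakly in $H^1(A)$, to the $\Sp$-valued map $n=P_a\circ z$, which inherits
the trace and the energy bound.
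\end{proof}

\end{appendices}

\end{document}
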